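\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\age}{age}

\title{The Zaks--Perles--Wills volume bound beyond toric geometry:\\ counterexamples and a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

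\begin{document}
\maketitle

\begin{abstract}
We show that the Sylvester sequence $(s_d)$ does not give the extremal Fano varieties in high dimension. For every $d\ge10$ we construct a $\Q$-factorial terminal Fano $d$-fold of Picard number one whose volume exceeds $2(s_d-1)^2$, the maximum for canonical toric Fano varieties. For every $d\ge7$ we disprove Wang's conjecture on the largest index of a canonical Fano variety. We also prove that every $d$-dimensional projective variety with $k\ge1$ adjoint sections has degree at most $C_dk$, with $C_d$ explicit. The value $(k+1)(s_d-1)^2$ suggested by the Zaks--Perles--Wills simplices is exceeded for all $d\ge9$ and $k\ge1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

All varieties are complex and irreducible. A \emph{Fano variety} is a normal projective variety $X$ for which $-K_X$ is $\Q$-Cartier and ample. Its \emph{volume} is $(-K_X)^d$, where $d=\dim X$. If $X$ has canonical singularities, its \emph{Fano index} $q(X)$ is the largest integer $q$ such that $-K_X\sim_\Q qA$ for some Weil divisor $A$.

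For a projective variety $X\subset\PP^N$, choose a resolution $\widetilde X\to X$ and let $H$ be the pullback of a hyperplane. The number of \emph{adjoint sections}
\[
 k(X)=h^0(\widetilde X,K_{\widetilde X}+H)
\]
does not depend on the resolution. Suppose that $X$ is the toric variety embedded by the lattice points of a lattice polytope $P$, and that these points affinely generate the lattice. Then $\deg X$ is the normalized volume $\Vol(P)$, and $k(X)$ is the number $I(P)$ of interior lattice points.

Hensley \cite{Hen} bounded $\Vol(P)$ in terms of $d$ and $I(P)\ge1$. The bounds of Lagarias and Ziegler \cite{LZ} and of Pikhurko \cite{Pik} are linear in $I(P)$. The candidate for the optimal bound comes from the \emph{Sylvester sequence}
\[
 s_1=2,\qquad s_{j+1}=s_j(s_j-1)+1,\qquad (s_j)_{j\ge1}=(2,3,7,43,1807,\ldots).
\]
The simplex $S_{d,k}=\conv(0,s_1e_1,\ldots,s_{d-1}e_{d-1},(k+1)(s_d-1)e_d)$ of Zaks, Perles, and Wills \cite{ZPW} has $k$ interior lattice points. Their volume conjecture says that it is extremal for $d\ge3$. For the toric varieties above, this reads
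\begin{equation}\label{eq:zpw}
 \deg X\le\bigl(k(X)+1\bigr)(s_d-1)^2\qquad\text{if }k(X)\ge1.
\end{equation}
Averkov, Kr\"umpelmann, and Nill \cite{AKN} settled simplices with $k=1$. Liu, Tang, Tao, and Zhang \cite{LTTZ} completed dimension three and announced the case of all simplices.

The same numbers are expected to govern Fano varieties. The toric variety of $S_{d,1}$ is a Gorenstein Fano variety attaining equality in
\begin{equation}\label{eq:fano}
 (-K_X)^d\le2(s_d-1)^2.
\end{equation}
Nill \cite{Nill} conjectured \eqref{eq:fano} for Gorenstein canonical Fano varieties of dimension $d\ge3$. Prokhorov \cite{Pro} proved it for threefolds, and Bie and Yu \cite{BY} for $\Q$-factorial fourfolds of Picard number one. The Gorenstein hypothesis is unnecessary for toric varieties, by Balletti, Kasprzyk, and Nill \cite{BKN}, and for threefolds, by Jiang, Zhang, and Zou \cite{JZZ}. Thus \eqref{eq:fano} is the natural candidate for the sharp form of Birkar's volume bound \cite{Bir} for canonical Fano varieties. Wang \cite{Wang} made the corresponding prediction for the index.

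\begin{conjecture}\label{conj:wang}
Every canonical Fano variety of dimension $d\ge3$ satisfies
\[
 q(X)\le(s_d-1)(2s_d-3).
\]
\end{conjecture}

Jiang and Liu \cite{JL} proved Conjecture~\ref{conj:wang} for $d=3$. Liu \cite{Liu} proved it in all dimensions for $\Q$-factorial toric varieties of Picard number one. Our first result shows that both predictions for canonical Fano varieties fail, by a factor that is doubly exponential in $d$.

\begin{theorem}\label{thm:fano}
\begin{enumerate}
\item For every $d\ge10$ there is a $\Q$-factorial terminal Fano variety $X$ of dimension $d$ and Picard number one with
\[
 (-K_X)^d>2(s_d-1)^2.
\]
\item For every $d\ge7$ there is a $\Q$-factorial canonical Fano variety $X$ of dimension $d$ and Picard number one with
\[
 q(X)>(s_d-1)(2s_d-3).
\]
\end{enumerate}
For all sufficiently large $d$, the volume in \textup{(i)} and the index in \textup{(ii)} exceed $s_d^{2.2}$.
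\end{theorem}

Our second result concerns \eqref{eq:zpw} for arbitrary projective varieties. The linear dependence on $k$ survives, with no assumption on the singularities, but the constant does not.

\begin{theorem}\label{thm:degree}
\begin{enumerate}
\item Every projective variety $X\subset\PP^N$ of dimension $d\ge1$ with $k(X)\ge1$ satisfies
\[
 \deg X\le2^{(10d)^{2d}}\,k(X).
\]
\item For all $d\ge9$ and $k\ge1$ there is a rational projective variety $X$ of dimension $d$ with $k(X)=k$ and
\[
 \deg X>(k+1)(s_d-1)^2.
\]
For all sufficiently large $d$, its degree exceeds $(k+1)s_d^{2.2}$.
\end{enumerate}
\end{theorem}

The Fano examples are not Gorenstein, and the varieties in Theorem~\ref{thm:degree}(ii) are not torically embedded. They do not contradict Nill's conjecture or the conjecture for lattice polytopes. We do not determine the optimal constants.

Both constructions rest on one observation. In the Sylvester examples, the exponents $2,3,7$ use three dimensions and leave the remainder $\frac1{42}$. The other exponents come from repeatedly splitting a unit fraction, starting from $\frac1{42}$. We spend the same three dimensions on four variables of weights $5,6,22,33$ and one equation. This lets us start from $\frac1{66}$. The change costs a factor of about $66^d$, while the gain $\frac{66}{42}$ is roughly squared with each new dimension. These weights are those of the well-known threefold $X_{66}\subset\PP(1,5,6,22,33)$ in \cite{IF}. Sylvester-type sequences with other starting values appear in \cite{LZ}, and Esser, Totaro, and Wang \cite{ETW} used weighted hypersurfaces built from the Sylvester sequence for other extremal problems.

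For the upper bound, we follow Pikhurko's plan \cite{Pik} of finding a lattice point deep inside the polytope. Its counterpart here is an adjoint section lying in a prescribed multiplier ideal. We obtain it by induction over log canonical centres, a method familiar from \cite{HM,Tak}.

Section~\ref{sec:sequence} collects the arithmetic used in both constructions. Theorem~\ref{thm:fano} is proved in Section~\ref{sec:fano}. Section~\ref{sec:rational} constructs the rational varieties of large degree, and Section~\ref{sec:linear} completes the proof of Theorem~\ref{thm:degree}. One estimate for varieties of bounded degree is deferred to Appendix~\ref{sec:appendix}.

\section{A Sylvester-type sequence starting from 66}\label{sec:sequence}

Write $\{t\}$ for the fractional part of a real number $t$, and set
\[
 w=(w_0,w_1,w_2,w_3)=(5,6,22,33),\qquad
 (q_0,q_1,q_2,q_3)=\frac w{66}=\left(\frac5{66},\frac1{11},\frac13,\frac12\right).
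\]
Note that $q_0+q_1+q_2+q_3=1$.

\begin{lemma}\label{lem:fractional}
Let $t\in\R\setminus66\Z$, and suppose that $t\in\Z$ or $tq_0\in\Z$. Then
\[
 \sum_{i=0}^3\{tq_i\}\ge1+\{t\}.
\]
\end{lemma}
\begin{proof}
If $t\in\Z$, the sum is an integer. It is positive because $5t/66\notin\Z$. Otherwise $t=66a/5$ for an integer $a$ not divisible by $5$. Then
\[
 \{tq_1\}=\{a/5\}=\{t\},\qquad \{tq_2\}+\{tq_3\}=\{2a/5\}+\{3a/5\}=1.\qedhere
\]
\end{proof}

Define
\[
 T_4=66,\qquad T_{j+1}=T_j(T_j+1)\quad(j\ge4).
\]
The numbers $s_j-1$ obey the same recursion, with $s_4-1=42$. Induction on $m\ge4$ gives
\begin{equation}\label{eq:identities}
 \sum_{j=4}^{m-1}\frac1{T_j+1}+\frac1{T_m}=\frac1{66},\qquad
 \prod_{j=4}^{m-1}(T_j+1)=\frac{T_m}{66}.
\end{equation}

\begin{lemma}\label{lem:growth}
The following inequalities hold.
\begin{enumerate}
\item $T_d^2>132\,s_d^2$ for $d\ge7$.
\item $T_d^2>2\cdot66^{d-3}s_d^2$ for $d\ge9$.
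\item $T_d^2>10\cdot66^{d-1}s_d^2$ for $d\ge10$.
\item $T_d^2>66^ds_d^{2.2}$ for all sufficiently large $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T_{j+1}\ge T_j^2$ and $s_{j+1}\le s_j^2$. Hence $\rho_j=T_j/s_j$ satisfies $\rho_{j+1}\ge\rho_j^2$. Since $\rho_5=4422/1807>2.4$ and $2.4^4>32$, we obtain
\[
 \rho_7^2>2^{10}>132,\qquad \rho_9^2>2^{40}>2\cdot66^6,\qquad \rho_{10}^2>2^{80}>10\cdot66^9.
\]
For $d\ge7$, each further step multiplies $\rho_d^2$ by more than $66$. This proves (i)--(iii). Part (iv) follows from $T_d\ge66^{2^{d-4}}$, $s_d\le43^{2^{d-4}}$, and $66>43^{1.1}$.
\end{proof}

\section{Fano hypersurfaces of large volume and large index}\label{sec:fano}

One family of weighted hypersurfaces gives both parts of Theorem~\ref{thm:fano}. Fix $m\ge4$ and $e\in\{1,2\}$, and put $D=T_m$. Consider the polynomial in $m+e$ variables
\[
 F=x_0^{12}x_1+x_1^{11}+x_2^3+x_3^2+\sum_{j=4}^{m-1}y_j^{T_j+1}+\sum_{l=1}^eu_l^D.
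\]
Give $x_i$ weight $Dq_i$, give $y_j$ weight $D/(T_j+1)$, and give $u_l$ weight $1$. These weights are integers by \eqref{eq:identities}, and $F$ is homogeneous of degree $D$. Let
\[
 C=\{F=0\}\subset\C^{m+e},\qquad X_{m,e}=(C\setminus\{0\})/\C^*.
\]
The partial derivatives of $F$ vanish simultaneously only at the origin, so $C\setminus\{0\}$ is smooth. Near the image of a point $p$, the variety $X_{m,e}$ is therefore the quotient of a smooth slice by the finite stabilizer of $p$.

The \emph{age} of a linear map of finite order with eigenvalues $\exp(2\pi i\alpha_j)$, $0\le\alpha_j<1$, is $\sum_j\alpha_j$. We use the Reid--Tai criterion \cite[(4.11)]{Reid}: the quotient by a finite cyclic group is canonical if every nontrivial element has age at least $1$, and terminal if every such age exceeds $1$. In either case the group acts freely in codimension one.

\begin{lemma}\label{lem:age}
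Suppose that $1\ne\zeta\in\C^*$ fixes $p\in C\setminus\{0\}$. Then the age of $\zeta$ on the tangent space of $C$ at $p$ is at least $1$. If $e=2$, it is greater than $1$.
\end{lemma}
\begin{proof}
Write $\zeta=\exp(2\pi it/D)$ with $t$ real and $0<t<D$. The element $\zeta$ acts on the normal line to $C$ at $p$ by $\zeta^D=\exp(2\pi it)$. Consequently,
\begin{equation}\label{eq:age}
 \age(\zeta)=\left(\sum_{i=0}^3\{tq_i\}-\{t\}\right)+\sum_{j=4}^{m-1}\left\{\frac t{T_j+1}\right\}+\frac{et}D.
\end{equation}
Some coordinate of $p$ is nonzero, and $\zeta$ acts trivially on that coordinate. Every weight other than that of $x_0$ divides $D$. Thus $t\in\Z$ or $tq_0\in\Z$.

If $t\notin66\Z$, Lemma~\ref{lem:fractional} gives $\age(\zeta)\ge1+et/D>1$. If $t\in66\Z$, the parenthesis in \eqref{eq:age} vanishes. By \eqref{eq:identities}, the positive number
\[
 \sum_{j=4}^{m-1}\left\{\frac t{T_j+1}\right\}+\frac tD
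\]
is congruent to $t/66$ modulo $\Z$, so it is a positive integer. Hence $\age(\zeta)\ge1+(e-1)t/D$.
\end{proof}

\begin{proposition}\label{prop:hypersurface}
The variety $X=X_{m,e}$ is a $\Q$-factorial canonical Fano variety of dimension $d=m+e-2$, and it is terminal if $e=2$. Its class group is generated by the Weil divisor class $A$ of $\OO_X(1)$, and
\[
 -K_X\sim\left(\frac D{66}+e-1\right)A,\qquad A^d=\frac{66}{5D^{m-2}}.
\]
\end{proposition}
\begin{proof}
A stabilizer acts trivially on the tangent line to the orbit. The ages on a slice are therefore those of Lemma~\ref{lem:age}. This gives the assertions on singularities, and shows that $\C^*$ acts freely on $C$ in codimension one.

The cone $C$ is a hypersurface of dimension at least four with an isolated singularity. Its graded coordinate ring is factorial by Grothendieck's theorem \cite[XI, 3.14]{SGA}. Thus $\operatorname{Cl}(X)=\Z A$, and $X$ is $\Q$-factorial of Picard number one.

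Since $X$ is quasi-smooth and well formed, the usual formulas apply \cite{IF}. The divisor $-K_X$ has degree equal to the sum of the weights minus $D$, and $A^d$ is $D$ divided by the product of the weights. By \eqref{eq:identities}, the sum is $D+(D/66-1)+e$, and the product is
\[
 \left(\frac D{66}\right)^4(5\cdot6\cdot22\cdot33)\cdot D^{m-4}\cdot\frac{66}D=\frac{5D^{m-1}}{66}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
For (i), take $X=X_{d,2}$. It is terminal, and
\[
 (-K_X)^d=\left(\frac{T_d}{66}+1\right)^d\frac{66}{5T_d^{d-2}}>\frac{T_d^2}{5\cdot66^{d-1}}.
\]
By Lemma~\ref{lem:growth}(iii), this exceeds $2s_d^2$ for $d\ge10$.

For (ii), take $X=X_{d+1,1}$. Then $q(X)=T_{d+1}/66>T_d^2/66$. By Lemma~\ref{lem:growth}(i), this exceeds $2s_d^2$ for $d\ge7$. The last assertion follows from Lemma~\ref{lem:growth}(iv).
\end{proof}

\begin{remark}
The element with $t=66/5$ fixes the $x_0$-axis, which lies in $C$. Its age is congruent to $\frac15\bigl(1+\frac{66(e-1)}D\bigr)$ modulo $\Z$. This is not an integer, so $X_{m,e}$ is never Gorenstein.
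\end{remark}

\section{Rational varieties of large degree}\label{sec:rational}

We now use the same weights to build a hypersurface in a torus. Its adjoint sections will correspond to the interior lattice points of a Minkowski sum.

Fix $d\ge5$ and $k\ge1$, and set
\[
 a_j=T_j+1,\quad b_j=\frac{T_j}{66}\quad(4\le j<d),\qquad a_d=(k+1)T_d,\quad b_d=\frac{a_d}{66}.
\]
These are positive integers, and $66b_j\le a_j\le67b_j$, with $a_4=67b_4$. Write points of $\R^{d+1}=\R^4\times\R^{d-3}$ as $(\xi,\eta)$, let $e_0,\ldots,e_d$ be the standard basis, and regard $w$ as a vector in the first factor. Define
\[
 P=\conv(0,e_0,\ldots,e_3,b_4e_4,\ldots,b_de_d),\qquad
 G=\conv(0,w,a_4e_4,\ldots,a_de_d).
\]

\begin{lemma}\label{lem:points}
We have $I(P)=0$ and $I(P+G)=k$.
\end{lemma}
\begin{proof}
The first claim holds because $0\le\xi_0\le1$ on $P$.

Let $(\xi,\eta)$ be an interior lattice point of $P+G$. Then $\xi$ is interior to the projection $\conv(0,e_0,\ldots,e_3)+[0,w]$. Thus $\xi=\lambda w+v$ with $0\le\lambda\le1$, all $v_i>0$, and $\sum_iv_i<1$. In particular, $1\le\xi_i\le w_i$. Put $\lambda'=\min_i\xi_i/w_i$, so that $\lambda<\lambda'\le1$. The entries of $\xi-\lambda'w$ are nonnegative, one of them is zero, and their sum is less than $1$. They therefore equal $\{tq_i\}$, where $t=66(1-\lambda')\in[0,66)$. Since one of them is zero, $t\in\Z$ or $tq_0\in\Z$. Lemma~\ref{lem:fractional} forces $t=0$, and hence $\xi=w$.

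The point $w$ is interior to the projection, so it remains to count the interior lattice points of the fibre of $P+G$ over $w$. In $\R^{d-3}$, set
\[
 R=\conv(0,b_4e_4,\ldots,b_de_d)\ \subseteq\ S=\tfrac1{66}\conv(0,a_4e_4,\ldots,a_de_d).
\]
A point of this fibre is the sum of a point of $P$ over $\frac\theta{66}w$ and a point of $G$ over $(1-\frac\theta{66})w$, for some $\theta\in[0,1]$. These two fibres are $(1-\theta)R$ and $\theta S$. Hence the fibre of $P+G$ over $w$ is $S$.

By \eqref{eq:identities}, a vector $\eta$ of positive integers is interior to $S$ exactly when
\[
 \sum_{j=4}^{d-1}\frac{\eta_j-1}{T_j+1}+\frac{\eta_d}{(k+1)T_d}<\frac1{T_d}.
\]
As $T_j+1\le T_d$ for $j<d$, this means that $\eta_4=\cdots=\eta_{d-1}=1$ and $1\le\eta_d\le k$.
\end{proof}

The polytope $P$ contains $0,e_0,\ldots,e_d$, so its lattice points embed $(\C^*)^{d+1}$ in a projective space. Let $Y_{d,k}$ be the closure there of the hypersurface
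\begin{equation}\label{eq:torus}
 x_0^5x_1^6x_2^{22}x_3^{33}=1+\sum_{j=4}^dy_j^{a_j}.
\end{equation}

\begin{proposition}\label{prop:rational}
The variety $Y_{d,k}$ is rational of dimension $d$, and
\[
 k(Y_{d,k})=k,\qquad \deg Y_{d,k}=67\,b_4\cdots b_d>\frac{(k+1)T_d^2}{2\cdot66^{d-3}}.
\]
\end{proposition}
\begin{proof}
Since $w$ is primitive, the left side of \eqref{eq:torus} can be taken as one of the coordinates of $(\C^*)^4$. The hypersurface is then a graph, so it is irreducible and rational.

Let $Z$ be a smooth projective toric variety whose fan refines the normal fan of $P+G$. Let $L$ be the nef and big divisor given by $P$. The exponents in \eqref{eq:torus} are the vertices of the simplex $G$. As they are affinely independent, the equation is nondegenerate. By \cite{Kho}, its closure $\widetilde Y\subset Z$ is a smooth member of the linear system given by $G$. It is a resolution of $Y_{d,k}$, on which $L$ is the hyperplane class.

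We have $H^1(Z,K_Z+L)=0$. Adjunction and Lemma~\ref{lem:points} give
\[
 k(Y_{d,k})=h^0(Z,K_Z+\widetilde Y+L)-h^0(Z,K_Z+L)=I(P+G)-I(P)=k.
\]

The degree $L^d\cdot\widetilde Y$ is the normalized mixed volume of $P,\ldots,P,G$. It is the sum, over the facets of $P$, of the normalized volume of the facet times the maximum on $G$ of its primitive outer normal. The coordinate facets contribute zero. The remaining facet lies in $\{\ell=1\}$, where $\ell=\sum_i\xi_i+\sum_j\eta_j/b_j$. Hence the degree is $\Vol(P)\max_G\ell=67\,b_4\cdots b_d$.

Finally, \eqref{eq:identities} yields
\[
 \prod_{j=4}^{d-1}T_j=\frac{T_d}{66}\prod_{j=4}^{d-1}\left(1-\frac1{T_j+1}\right)>\frac{T_d}{66}\cdot\frac{65}{66},
\]
and the lower bound follows.
\end{proof}

\section{A linear degree bound for projective varieties}\label{sec:linear}

Call $(X,L)$ \emph{admissible} if $X$ is a smooth projective variety and $|L|$ is a base-point-free linear system that maps $X$ birationally onto its image. This property passes to higher smooth models, and these have the same space $H^0(K_X+L)$.

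For an effective $\Q$-divisor $\Theta$, let $\J(\Theta)$ be its multiplier ideal \cite[Chapter~9]{Laz}. A nonzero section $s$ of $K_X+L$ lies in $\J(\Theta)$ exactly when $(X,\Theta-\Div s)$ is sub-klt. Equivalently, $\ord_E\Theta<1+\ord_Es$ for every prime divisor $E$ on every higher smooth model, where $s$ is viewed as an adjoint section on that model. Our aim is to find such a section whenever $\Theta$ is $\Q$-linearly equivalent to a small multiple of $L$.

\subsection{Three ingredients}

When the degree is bounded, every adjoint section will do. The following estimate is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:bounded}
Let $(X,L)$ be admissible of dimension $d\ge1$. For every effective $\Q$-divisor $D\sim_\Q L$, every nonzero $s\in H^0(K_X+L)$, and every prime divisor $E\subset X$,
\[
 \ord_ED<(4L^d)^{4d+9}(1+\ord_Es).
\]
\end{lemma}

When the degree is large, we pass to a subvariety through a very general point. The next fact is standard.

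\begin{lemma}\label{lem:general}
Let $X$ be a smooth projective variety and $x\in X$ a very general point. For every subvariety $V\ni x$ and every resolution $\nu:W\to V$, the divisor $K_W-\nu^*K_X$ is linearly equivalent to an effective divisor.
\end{lemma}
\begin{proof}
The assertion does not depend on the resolution. The subvarieties of $X$ fall into countably many families, each with a smooth base $B$ and a simultaneous resolution $\mathcal W\to B$. By generic smoothness, we may assume that $x$ is not a critical value of any of the maps $\mathcal W\to X$. If $W$ is the fibre resolving $V$, then $T_{\mathcal W}|_W\to\nu^*T_X$ is generically surjective. The source is an extension of a trivial bundle by $T_W$. The preimage of a general trivial subbundle of rank $\operatorname{codim}V$ maps generically isomorphically to $\nu^*T_X$. The determinant of this map is a nonzero section of $K_W-\nu^*K_X$.
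\end{proof}

We also need Kawamata's subadjunction theorem \cite{Kaw}, in the following form. See \cite[Theorem~8.6.1]{Kol} or \cite[Theorem~1.1]{FH} for (i) and (ii), and \cite[Theorem~3.1]{Amb} for (iii).

\begin{theorem}\label{thm:subadjunction}
Let $X$ be smooth and projective, let $\Delta$ be an effective $\Q$-divisor, and let $\mu:X'\to X$ be a log resolution. Write
\[
 \mu^*(K_X+\Delta)=K_{X'}+E+\Delta',
\]
where the prime divisor $E$ is not a component of $\Delta'$. Set $V=\mu(E)$. Suppose that every component of $\Delta'$ whose image contains $V$ has coefficient less than $1$. After replacing $X'$ by a higher log resolution, there are a resolution $\nu:W\to V$, an induced morphism $g:E\to W$, and $\Q$-divisors $B,M$ on $W$ such that:
\begin{enumerate}
\item $\nu^*(K_X+\Delta)\sim_\Q K_W+B+M$, and $M$ is nef;
\item the pushforward of $B$ to the normalization of $V$ is effective;
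\item if $\Gamma$ is a divisor on $W$ and $(W,B-\Gamma)$ is sub-klt, then $(E,\Delta'|_E-g^*\Gamma)$ is sub-klt.
\end{enumerate}
\end{theorem}

\subsection{Adjoint sections in multiplier ideals}

Define integers $\gamma_0=1$ and
\begin{equation}\label{eq:gamma}
 \gamma_d=\bigl(4(3d\gamma_{d-1})^d\bigr)^{4d+9}\qquad(d\ge1).
\end{equation}
In particular, $\gamma_d\ge3\gamma_{d-1}$.

\begin{proposition}\label{prop:deep}
Let $(X,L)$ be admissible of dimension $d$, with $H^0(K_X+L)\ne0$. If $\Theta\sim_\Q cL$ is effective and $0\le c\le1/\gamma_d$, then
\[
 H^0\bigl(X,\OO_X(K_X+L)\otimes\J(\Theta)\bigr)\ne0.
\]
\end{proposition}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Put $\varepsilon=1/(3\gamma_{d-1})$, so that $c\le\varepsilon$. If $L^d\le(d/\varepsilon)^d$, apply Lemma~\ref{lem:bounded} on a log resolution of $\Theta$. By \eqref{eq:gamma}, every adjoint section lies in $\J(\Theta)$. We may therefore assume that $L^d>(d/\varepsilon)^d$.

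\emph{Step 1: a log canonical centre.}
Fix $0\ne s_0\in H^0(K_X+L)$. Choose a very general point $x$ outside the supports of $\Theta$ and $\Div s_0$, in the open set on which $|L|$ is an embedding. Counting sections gives an effective $\Q$-divisor $\Q$-linearly equivalent to $L$ with multiplicity greater than $d/\varepsilon$ at $x$. Its log canonical threshold at $x$ is less than $\varepsilon$.

Since $L$ is big, its pullback to a suitable log resolution is an ample plus an effective $\Q$-divisor. We can therefore perturb the coefficients independently and break ties, as in \cite[Section~8.7]{Kol}. This gives an effective $\Theta_1\sim_\Q\lambda L$, with $\lambda<\varepsilon$, and a log resolution $\mu:X'\to X$ of $\Delta=\Theta+\Theta_1$ such that
\[
 \mu^*(K_X+\Delta)=K_{X'}+E+\Delta',\qquad x\in V:=\mu(E),
\]
and every component of $\Delta'$ whose image contains $x$ has coefficient less than $1$. Take $W,\nu,g,B,M$ from Theorem~\ref{thm:subadjunction}, and set $L_W=\nu^*L$.

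\emph{Step 2: a section on the centre.}
By the choice of $x$, the pair $(W,L_W)$ is admissible. Lemma~\ref{lem:general} gives an effective divisor $N\sim K_W-\nu^*K_X$. As $\nu^*s_0\ne0$, it follows that $H^0(K_W+L_W)\ne0$.

Choose an effective $M'\sim_\Q M+\varepsilon L_W$, which is possible because this class is big. Then
\[
 \Theta_W:=N+B+M'\sim_\Q(c+\lambda+\varepsilon)L_W,\qquad c+\lambda+\varepsilon\le\frac1{\gamma_{d-1}}.
\]
The class $L_W$ comes from the normalization of $V$. Hence $\Theta_W$ is the pullback of its pushforward to that normalization. This pushforward is effective by Theorem~\ref{thm:subadjunction}(ii), so $\Theta_W$ is effective.

Since $\dim W<d$, induction gives $0\ne s_W\in H^0(K_W+L_W)$ such that $(W,\Theta_W-\Div s_W)$ is sub-klt. Put
\[
 \Gamma=\Div s_W-N\sim\nu^*(K_X+L).
\]
We have $B-\Gamma\le\Theta_W-\Div s_W$, so $(W,B-\Gamma)$ is sub-klt. By Theorem~\ref{thm:subadjunction}(iii), all coefficients of $\Delta'|_E-g^*\Gamma$ are less than $1$. Since $g^*\Gamma$ is integral, $g^*\Gamma\ge\lfloor\Delta'\rfloor|_E$. Thus the divisor
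\[
 \Lambda=\mu^*(K_X+L)-\lfloor\Delta'\rfloor
\]
has a nonzero section on $E$. If $V$ is a point, this holds with $\Gamma=0$.

\emph{Step 3: extension.}
We have
\[
 \Lambda-E\sim_\Q K_{X'}+\{\Delta'\}+(1-c-\lambda)\mu^*L,
\]
and $c+\lambda<1$. Kawamata--Viehweg vanishing gives $H^1(X',\Lambda-E)=0$. Therefore $H^0(X',\Lambda)\ne0$.

The coefficient of $E$ is at least $1$ in $\mu^*\Delta$, and it is zero in $\mu^*\Theta$ because $x\notin\operatorname{Supp}\Theta$. Consequently,
\[
 \Lambda=K_{X'}+\mu^*L-\lfloor\mu^*\Delta\rfloor+E\le K_{X'}+\mu^*L-\lfloor\mu^*\Theta\rfloor.
\]
The sections of the last divisor are exactly the sections of $\OO_X(K_X+L)\otimes\J(\Theta)$.
\end{proof}

\subsection{Proof of the degree theorem}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Part (ii) follows from Proposition~\ref{prop:rational} and Lemma~\ref{lem:growth}(ii) and (iv).

For (i), replace $X$ by a resolution and let $L$ be the hyperplane class. Then $(X,L)$ is admissible and $L^d$ is the degree. Put $k=h^0(K_X+L)$, and choose distinct points $x_1,\ldots,x_k$ such that no nonzero adjoint section vanishes at all of them.

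Suppose that $L^d>k(d\gamma_d)^d$. Counting sections gives an effective $\Theta\sim_\Q L/\gamma_d$ of multiplicity greater than $d$ at every $x_i$. The ideal $\J(\Theta)$ then vanishes at every $x_i$, which contradicts Proposition~\ref{prop:deep}. Hence
\[
 L^d\le(d\gamma_d)^dk\le\gamma_d^{2d}k.
\]

It remains to estimate the constant. We have $\gamma_1=12^{13}<2^{47}$. For $d\ge2$ we have $\gamma_{d-1}\ge12d$, and so
\[
 \gamma_d\le(12d\gamma_{d-1})^{d(4d+9)}\le\gamma_{d-1}^{17d^2}.
\]
Thus $\log_2\gamma_d^{2d}\le94d\cdot17^{d-1}(d!)^2\le(10d)^{2d}$.
\end{proof}

\appendix

\section{Proof of the bounded-degree estimate}\label{sec:appendix}

The proof reduces Lemma~\ref{lem:bounded} to a lower bound for a positive rational threshold. We bound its denominator through the classical relation between such thresholds and eigenvalues of monodromy; see \cite{Var}. Two results are used.

The first follows from Schmid's norm estimates \cite[Section~6]{Sch}. Consider a polarized rational variation of Hodge structure on a punctured disc, with quasi-unipotent monodromy. A nonzero holomorphic section that is meromorphic at $t=0$ has Hodge norm $|t|^{\beta+o(1)}$, where $\exp(2\pi i\beta)$ is an eigenvalue of the monodromy.

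The second is Milnor's bound \cite[Theorem~2]{Mil}. The Betti numbers of a subset of $\R^n$ defined by polynomial equations of degree at most $\delta$ have sum at most $\delta(2\delta-1)^{n-1}$.

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Set $\delta=2L^d$ and pass to the double cover branched along a general member of $|2L|$. It is \'etale over the generic point of $E$, and $s$ pulls back to a holomorphic $d$-form $\omega$. The pullback of $L$ is admissible, because its sections include the square root of the branch equation. After renaming, $(X,L)$ is admissible of degree $\delta$. With $a(E)=1+\ord_E\omega$, we must show that
\begin{equation}\label{eq:goal}
 \ord_ED<(2\delta)^{4d+9}a(E).
\end{equation}

Choose general sections $u_0,\ldots,u_{d+1}$ of $L$ and put $z_i=u_i/u_0$. These functions map $X$ birationally onto a hypersurface $\{f=0\}\subset\C^{d+1}$ of degree $\delta$. Write $f'=\partial f/\partial z_{d+1}$. By adjunction,
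\[
 \omega=\frac h{f'}\,dz_1\wedge\cdots\wedge dz_d
\]
for a polynomial $h$ of degree at most $\delta-d-2$. Set $\varphi=f'/h$.

The morphism $p=(u_0:\cdots:u_d):X\to\PP^d$ is generically finite, and $p_*D$ has degree $\delta$. Thus $(\PP^d,p_*D/\delta)$ is log canonical. Moreover, $D\le p^*p_*D$, since $D$ is pulled back from the Stein factorization of $p$. Pulling back the log canonical pair gives
\begin{equation}\label{eq:projection}
 \ord_ED\le\delta\bigl(1+\ord_E(dz_1\wedge\cdots\wedge dz_d)\bigr)=\delta\bigl(a(E)+\ord_E\varphi\bigr).
\end{equation}
We may assume that $\ord_E\varphi>0$, so that $\varphi$ is nonconstant.

On the smooth variety $U=\{f=0,\ f'h\ne0\}$, neither $\omega$ nor $\varphi$ has zeros or poles. Choose a smooth projective compactification $Y$ of $U$, with simple normal crossing boundary, on which $\varphi$ is a morphism to $\PP^1$. Write $\varphi^*(0)=\sum_im_iE_i$ and set
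\[
 \beta=\min_i\frac{a(E_i)}{m_i}.
\]
The form $\omega$ is holomorphic on $Y$, so $\beta>0$. The pair $(Y,\beta\varphi^*(0)-\Div\omega)$ is sub-log canonical, which gives
\begin{equation}\label{eq:beta}
 \ord_E\varphi\le a(E)/\beta.
\end{equation}

For small $t\ne0$, let $Y_t$ and $U_t$ be the fibres of $\varphi$, and let $\omega_t=(\varphi\,\omega/d\varphi)|_{Y_t}$. The kernel of
\[
 H^{d-1}(Y_t,\Q)\longrightarrow H^{d-1}(U_t,\Q)
\]
is a Hodge substructure with no part of type $(d-1,0)$. Its orthogonal complements for a polarization form a variation of Hodge structure, of which $\omega_t$ is a section meromorphic at zero. The rank $r$ of this variation is at most $b_{d-1}(U_t)$.

Over a small disc, the integral of $|\varphi|^{-2b}|\omega|^2$ converges for $b<\beta$ and diverges for $b>\beta$. Up to a constant factor, it equals the integral of $|t|^{-2b-2}\|\omega_t\|^2$ over the disc. The exponent in Schmid's estimate for $\omega_t$ is therefore $\beta$. Hence $\exp(2\pi i\beta)$ is an eigenvalue of a rational matrix of size $r$.

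If $n$ is the denominator of $\beta$, Euler's totient of $n$ is thus at most $r$. This totient is at least $\sqrt{n/2}$, so
\[
 1/\beta\le n\le2r^2.
\]

With one extra variable $v$, the fibre $U_t$ is defined in $\C^{d+2}$ by $f=0$, $f'=th$, and $vh=1$. These equations have degree at most $\delta$. Milnor's bound gives $r<\frac12(2\delta)^{2d+4}$, and hence $1/\beta<\frac12(2\delta)^{4d+8}$. Combining this with \eqref{eq:projection} and \eqref{eq:beta} proves \eqref{eq:goal}.
\end{proof}

\end{document}
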